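\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[breaklinks]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\sE}{\mathsf E}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\DeclareMathOperator{\med}{med}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Nonlinear smoothing and the scope of sharp metric $X_p$ inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

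\begin{abstract}
We determine, up to universal factors, all the pairs of constants with which the
metric $X_p$ inequality holds in $L_p$ for $p>2$, and show that each of them is
attained at the sharp scaling parameter. In particular, the constant of the
diagonal term, previously of order $p/\log p$, can be taken to be independent of
$p$. We also prove the inequality with sharp scaling in every $X_p$ Banach space
that is $K$-convex or a Banach lattice. Some such assumption is necessary: we
construct a space of cotype $2$, hence an $X_p$ Banach space, in which sharp
scaling fails for every $p>2$.
\end{abstract}

\maketitle

\section{Introduction}

This article strengthens the sharp metric $X_p$ inequality of Naor~\cite{Nao16}
in two directions, and shows that it does not extend to all the Banach spaces
that satisfy its linear counterpart.

The inequality was introduced by Naor and Schechtman~\cite{NS16}. It bounds long
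increments of a function on a discrete torus by an edge term and a diagonal term.
Naor~\cite[Theorem~4]{Nao16} proved it in $L_p$ at the optimal scale, with the
constant $O(p^4/\log p)$ in front of both terms. Areshidze~\cite{Are26} and,
independently, Zhang and Yang (see the note added to~\cite{Are26}) recently lowered
this to $O(p/\log p)$, which is the best possible \emph{common} constant. We
will see that the two terms play very different roles, and find the exact
trade-off between them. For other Banach spaces, sharp scaling was obtained
in~\cite[Section~4]{Nao16} under the assumption of a vector-valued Riesz transform
inequality. We replace this by $K$-convexity, treat all $X_p$ Banach lattices, and
give a counterexample in general.

Throughout, $a\lesssim b$ means that $a\le Cb$ for a universal constant $C$, and
$a\asymp b$ means that $a\lesssim b\lesssim a$. Any dependence on parameters,
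including $p$, is recorded in a subscript. Banach spaces are real, and
$[n]=\{1,\ldots,n\}$.

\subsection{A geometric statement}
Let $[m]_q^n$ be the grid $[m]^n$ with the $\ell_q$ metric, and let $c_p(\cdot)$
denote the least bi-Lipschitz distortion of an embedding into $L_p$.
By~\cite{Nao16}, if $2\le q<p$ and $n$ is large then
$c_p([m]_q^n)\asymp_{p,q}m^{1-2/q}$. The lower bounds that result
from~\cite{Nao16,Are26} deteriorate as $p\to\infty$. In fact, $p$ affects only
the dimension at which this regime starts.

\begin{theorem}[Distortion of grids, uniformly in $p$]\label{thm:grid}
Let $2\le q<p<\infty$ and let $m,n\in\N$ satisfy $n\ge m^2$. Then
\[
\min\Big\{\frac1p\Big(\frac n{m^2}\Big)^{\frac1q-\frac1p},\,m^{1-\frac2q}\Big\}
\lesssim c_p\big([m+1]_q^{2n}\big)\le m^{1-\frac2q}.
\]
\end{theorem}

\subsection{Optimal constants in the $L_p$-valued metric $X_p$ inequality}
Fix $p\in[2,\infty)$, $N,n\in\N$ and $k\in[n]$. We always write
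\[
\rho=\frac kn .
\]
Let $x\in\Z_N^n$, $\e\in\{-1,1\}^n$ and a $k$-element set $S\subseteq[n]$ be
independent and uniformly distributed, and put $\e_S=\sum_{j\in S}\e_je_j$. For a
Banach space $X$ and $f:\Z_N^n\to X$ define
\begin{gather*}
\cL_m(f)=\big(\E\|f(x+m\e_S)-f(x)\|^p\big)^{\frac1p},\\
\cE(f)=\Big(\sum_{j=1}^n\E\|f(x+e_j)-f(x)\|^p\Big)^{\frac1p},\qquad
\cD(f)=\big(\E\|f(x+\e)-f(x)\|^p\big)^{\frac1p}.
\end{gather*}
The metric $X_p$ inequality with constants $(A,B)$ and scaling parameter $m$ is the
assertion
\begin{equation}\label{eq:Xp}
\forall\,f:\Z_{2m}^n\to X,\qquad
\cL_m(f)\le m\big(A\rho^{\frac1p}\cE(f)+B\sqrt\rho\,\cD(f)\big).
\end{equation}
For $A=B$ this is, up to a factor of $2$, the inequality of~\cite{NS16}. The scale
$m\asymp\sqrt{n/k}$ is called sharp, since no smaller order is possible in $L_p$
when $p>2$ and $k$ is large~\cite[Proposition~1.4]{NS16}.

\begin{theorem}[Two-constant metric $X_p$ inequality]\label{thm:main}
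Let $p\in[2,\infty)$ and $\lambda\in[1,p]$. For all $m,n,N\in\N$ and $k\in[n]$,
every $f:\Z_N^n\to L_p$ satisfies
\begin{equation}\label{eq:main}
\cL_{2m}(f)\lesssim m\,\frac p\lambda\,\rho^{\frac1p}\cE(f)
+\big(1+me^\lambda\sqrt\rho\big)\cD(f).
\end{equation}
\end{theorem}

So \eqref{eq:Xp} holds in $L_p$ with $A\lesssim p/\lambda$ and
$B\lesssim e^\lambda$ for every even $m\ge e^{-\lambda}\sqrt{n/k}$. Taking
$\lambda=1$ gives $A\lesssim p$ and $B\lesssim1$. Taking $\lambda=1+\eta\log p$ with
$\eta\in(0,1)$ gives $A\lesssim p/(\eta\log p)$ and $B\lesssim p^\eta$, which
contains the metric inequality of~\cite{Are26} and improves its second constant
from $p/\log p$ to any positive power of $p$. The next statement shows that, up to
universal factors, Theorem~\ref{thm:main} yields every admissible pair: given such
a pair, take $\lambda=\min\{p,\log(e+B)\}$.

\begin{proposition}[Optimality of the trade-off]\label{prop:lower}
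Let $p\in(2,\infty)$ and $A,B>0$. Suppose that for all $n\in\N$ and $k\in[n]$ there
is some $m\in\N$ for which \eqref{eq:Xp} holds with $X=L_p$. Then
\[
A\gtrsim1,\qquad B\gtrsim1,\qquad A\log(2+B)\gtrsim p.
\]
\end{proposition}

\begin{remark}\label{rem:chaos}
The proofs in~\cite{Nao16,Are26} inherit their constants from an inequality for
Rademacher chaos, namely that every mean zero $h:\{-1,1\}^n\to\R$ satisfies
\[
\Big(\E\big|\E[h(\e)\,|\,S,\e_S]\big|^p\Big)^{\frac1p}\le
A\Big(\rho\sum_{j=1}^n\E|h(\e)-h(\e-2\e_je_j)|^p\Big)^{\frac1p}+B\sqrt\rho\,\|h\|_p .
\]
Theorem~\ref{thm:main} cannot be reached in this way, because for $p>2$ the chaos
inequality forces $B\gtrsim\sqrt p$, however large $A$ is. Indeed, take
$h(\e)=\sin(n^{-1/2}\sum_j\e_j)$. The conditional expectation equals
$\cos(n^{-1/2})^{n-k}\sin(n^{-1/2}\sum_{j\in S}\e_j)$, and the first term on the
right is at most $2An^{1/p-1/2}$. Letting $n\to\infty$ with $\rho$ fixed gives
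$e^{-1/2}\|\sin(\sqrt\rho\,\gamma)\|_p\le B\sqrt\rho$ for a standard Gaussian
$\gamma$. Now let $\rho\to0$.
\end{remark}

\subsubsection{Test functions}
Theorem~\ref{thm:grid} and Proposition~\ref{prop:lower} follow by substituting
explicit functions, of the kind used in~\cite{NS16}, into \eqref{eq:main} and
\eqref{eq:Xp}.

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
An integer vector $u$ with $\|u\|_\infty\le m$ satisfies
$\|u\|_2^{2/q}\le\|u\|_q\le m^{1-2/q}\|u\|_2^{2/q}$. The metric $\|x-y\|_2^{2/q}$ is
Hilbertian~\cite{Sch38} and $\ell_2$ is isometric to a subspace of $L_p$. This gives
the (known) upper bound.

For the lower bound, let $\Z_{4m}$ run through the boundary of the square $[m+1]^2$
in unit steps. Antipodal points then differ by $m$ in some coordinate. Do this in
each of $n$ coordinates and compose with a noncontracting $D$-Lipschitz map into
$L_p$. The resulting $f:\Z_{4m}^n\to L_p$ has $\cL_{2m}(f)\ge mk^{1/q}$,
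$\cE(f)\le Dn^{1/p}$ and $\cD(f)\le Dn^{1/q}$. For $k=\lceil n/m^2\rceil$ and
$\lambda=1$, inequality \eqref{eq:main} gives
$mk^{1/q}\lesssim D(mpk^{1/p}+n^{1/q})$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may use Hilbert space-valued functions. Let $\zeta_j=e^{\pi ix_j/m}$. Taking
$f=(\zeta_1,\ldots,\zeta_n)$ and $k=n$ gives $2\sqrt n\le\pi(An^{1/p}+B\sqrt n)$,
so $B\ge2/\pi$.

Next take $f=\zeta_1+\dots+\zeta_\ell$. The $\zeta_j$ are independent and symmetric,
and some choice of signs gives $|\sum_{j\le\ell}\pm\zeta_j|\ge\ell/2$. Hence
$\|f\|_p\ge2^{-\ell/p}\ell/2$. If $[\ell]\subseteq S$ then $f(x+m\e_S)=-f(x)$. Letting
$n\to\infty$ with $k/n\to\varrho\in(0,1)$, this event has limiting probability
$\varrho^\ell$, and we obtain
\[
(\varrho/2)^{\frac\ell p}\,\ell\le\pi A(\varrho\ell)^{\frac1p}+\pi B\sqrt\varrho\,\ell .
\]
The case $\ell=1$, $\varrho\to0$ shows that $A\gtrsim1$. Now put
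$\varrho=(20(2+B))^{-2}$ and $u=\log(2/\varrho)\asymp\log(2+B)$. If $u>p$ we are done.
Otherwise take $\ell=\lfloor p/u\rfloor\le p$ to get $\ell/e\le2\pi A+\pi\ell/20$.
Thus $A\gtrsim\ell\gtrsim p/u$.
\end{proof}

\subsection{Sharp scaling in other Banach spaces}
Following~\cite{NS16}, $X$ is an \emph{$X_p$ Banach space} if for all $n\in\N$,
$k\in[n]$ and $v_1,\ldots,v_n\in X$,
\begin{equation}\label{eq:linear}
\Big(\E\Big\|\sum_{j\in S}\e_jv_j\Big\|^p\Big)^{\frac1p}\lesssim_{X,p}
\Big(\rho\sum_{j=1}^n\|v_j\|^p\Big)^{\frac1p}
+\sqrt\rho\,\Big(\E\Big\|\sum_{j=1}^n\e_jv_j\Big\|^p\Big)^{\frac1p}.
\end{equation}
Every such space satisfies \eqref{eq:Xp} for a suitable large $m$, with constants
independent of $n,k$~\cite{NS16}. The next two theorems concern the question of
whether $m$ can be taken to be sharp.

\begin{theorem}[Sharp scaling in $K$-convex spaces and in lattices]\label{thm:banach}
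Let $p\in[2,\infty)$ and let $X$ be an $X_p$ Banach space which is either $K$-convex
or a Banach lattice. For all $m,n,N\in\N$ and $k\in[n]$, every $f:\Z_N^n\to X$
satisfies
\[
\cL_{2m}(f)\lesssim_{X,p}m\rho^{\frac1p}\cE(f)+\big(1+m\sqrt\rho\big)\cD(f).
\]
\end{theorem}

The Riesz transform hypothesis of~\cite[Section~4]{Nao16} is shown there to imply
type $2-\tau$ for all $\tau\in(0,1]$, and hence $K$-convexity. So
Theorem~\ref{thm:banach} contains that result. Since spaces of cotype $2$ are $X_p$
Banach spaces (Lemma~\ref{lem:cotype}), it also covers $L_q$ for $1\le q<2$ and the
Schatten classes $\mathsf S_q$ for $1<q<2$, all of which fail that hypothesis.

\begin{theorem}[Failure of sharp scaling]\label{thm:counter}
There is a Banach space $Z$ of cotype $2$, which is therefore an $X_p$ Banach space
for all $p\in[2,\infty)$, with the following property. Let $p>2$ and $\Gamma\ge1$.
Suppose that $k\ge n^{p/(2p-2)}$, that $n/k$ is large enough in terms of $\Gamma$,
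and that \eqref{eq:Xp} holds with $X=Z$ and $A=B=\Gamma$. Then
\[
m\gtrsim\frac1\Gamma\sqrt{\frac nk}\cdot\sqrt{\frac{\log(n/k)}{\log\log(n/k)}}.
\]
\end{theorem}

As $p/(2p-2)<1$, the ratio $n/k$ is unbounded in this range. The closest earlier
result is the recent preprint~\cite{Uni26}, which shows that Lipschitz-free spaces
over $\alpha$-snowflakes have cotype $q$ for every $q>2/(1-\alpha)$, so that a space
of finite cotype can be coarsely and uniformly universal. That work prompted our
search for a counterexample. Cotype $q>2$ does not imply \eqref{eq:linear}, however,
and we reach cotype $2$ by a different construction. See also
Remark~\ref{rem:cotype}.

\subsection{A nonlinear smoothing theorem}
Let $\T=(\R/N\Z)^n$, with its uniform probability measure, and let $z$ be uniform on
$\T$. Let $U=(U_1,\ldots,U_n)$ have independent coordinates with the smooth density
\[
\kappa(u)=c\exp\big(-(1-u^2)^{-5}\big)\mathbf 1_{(-1,1)}(u),
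\]
where $c$ is the normalizing constant. For a Lipschitz map $F$ from $\T$ to a finite
dimensional normed space, with partial derivatives $\partial_jF$, put
\[
\sE(F)=\Big(\sum_{j=1}^n\|\partial_jF\|_p^p\Big)^{\frac1p},\qquad
\sD(F)=\big(\E\|F(z+U)-F(z)\|^p\big)^{\frac1p}.
\]

\begin{theorem}[Smoothing with a gain of $\sqrt p$]\label{thm:smooth}
Let $p\in[2,\infty)$. For every Lipschitz $F:\T\to\R$ there is a Lipschitz
$G:\T\to\R$ such that
\[
\|F-G\|_p\le2\sD(F),\qquad \sE(G)\le2\sE(F),\qquad
\sqrt p\,\big\||\nabla G|\big\|_p\lesssim\sD(F)+p\,\sE(F).
\]
Here $|\cdot|$ is the Euclidean norm.
\end{theorem}

The factor $\sqrt p$ on the left pays for the constant in Khinchine's inequality.
This is how the obstruction of Remark~\ref{rem:chaos} is avoided.

\subsubsection{Earlier work on smoothing}
The scheme of approximating $f$ by a smoother function, and applying a linear
inequality to the derivatives of the latter, comes from Mendel and Naor~\cite{MN08},
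as does the use of $K$-convexity to obtain a sharp scale. See
also~\cite{GMN11,NS16,Nao16,EG26}, and~\cite{JLZZ26} for the convolution inequality
proposed in~\cite{NS16}. Nonlinear smoothing of cuts was used by Cheng, Wang and
Xiang~\cite{CWX26} to prove sharp metric cotype for $L_1$; for related developments
see~\cite{JLW26,OAI26,Wan26}. Our treatment of lattices adapts that idea: on
$\{0,1\}$-valued functions, the median smoothing of Section~\ref{sec:positive}
applies the cubic $3u^2-2u^3$ to a linear average. The functional that defines $G$ in
Theorem~\ref{thm:smooth} is a higher moment risk measure in the sense of
Krokhmal~\cite{Kro07}. Bounding a gradient by an entropy is modelled on the reverse
logarithmic Sobolev inequality for the heat semigroup~\cite[Section~5.5]{BGL14}. Our
noise has to be bounded in order to be controlled by $\cD(f)$, and this is the source
of the term $p\,\sE(F)$.

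\section{Deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:smooth}}

The first two lemmas hold in any Banach space $X$. We start with a variant
of~\cite[Lemma~8]{Nao16}.

\begin{lemma}\label{lem:two}
Let $Y\in\{-1,0,1\}^n$ be independent of $x$ and have independent mean zero
coordinates. Then every $f:\Z_N^n\to X$ satisfies
$(\E\|f(x+2Y)-f(x)\|^p)^{1/p}\le2\cD(f)$. In particular,
\begin{equation}\label{eq:trivial}
\cL_{2m}(f)\le2m\cD(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be an independent uniform sign vector and set
$\e_j^\pm=Y_j\pm\eta_j\mathbf 1_{\{Y_j=0\}}$. Each of $\e^+,\e^-$ is uniform on
$\{-1,1\}^n$, and $\e^++\e^-=2Y$. The first claim follows from the triangle
inequality and translation invariance. For \eqref{eq:trivial}, condition on $S$ and
take $m$ steps with $Y=\e_S$.
\end{proof}

\begin{lemma}\label{lem:transfer}
For every $f:\Z_N^n\to X$ there are Lipschitz maps $F_x$, $x\in\Z_N^n$, from $\T$ to
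the linear span of the values of $f$, such that
\begin{equation}\label{eq:transfer1}
\big(\E\,\sE(F_x)^p\big)^{\frac1p}\le2\cE(f),\qquad
\big(\E\,\sD(F_x)^p\big)^{\frac1p}\le2\cD(f),
\end{equation}
and such that for any Lipschitz, almost everywhere differentiable maps $G_x:\T\to X$,
\begin{equation}\label{eq:transfer2}
\cL_{2m}(f)\le4\cD(f)+2\big(\E\|F_x(z)-G_x(z)\|^p\big)^{\frac1p}
+m\Big(\E\Big\|\sum_{j\in S}\e_j\partial_jG_x(z)\Big\|^p\Big)^{\frac1p}.
\end{equation}
\end{lemma}

\begin{proof}
Regard $z$ as uniform on $[0,N)^n$, let $V$ be uniform on $[0,1)^n$, and take integer
parts coordinatewise. Define
\[
F_x(z)=\E_Vf\big(x+2\lfloor z+V\rfloor\big).
\]
This is the multi-affine interpolation of the periodic function $w\mapsto f(x+2w)$ on
$\Z^n$, so it is Lipschitz on $\T$. If $z_j\notin\Z$ then $\partial_jF_x(z)$ is a convex
combination of the vectors $f(x+2w+2e_j)-f(x+2w)$, with weights that do not depend on
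$x$. This gives the first inequality in \eqref{eq:transfer1}.

The vector $Y=\lfloor z+V+U\rfloor-\lfloor z+V\rfloor$ has independent coordinates in
$\{-1,0,1\}$. Since $z_j+V_j$ is uniform modulo $1$, we have $\E Y_j=\E U_j=0$. Given
$(z,V,U)$, the point $x+2\lfloor z+V\rfloor$ is uniform on $\Z_N^n$. Hence Jensen's
inequality and Lemma~\ref{lem:two} give the second inequality in
\eqref{eq:transfer1}.

Let $\bar z\in\Z^n$ be the lattice point nearest to $z$. The same reasoning applies to
$Y=\lfloor z+V\rfloor-\bar z$, for which $\E Y_j=\E(z_j-\bar z_j)=0$. It yields
$(\E\|F_x(z)-f(x+2\bar z)\|^p)^{1/p}\le2\cD(f)$. Using this at $z$ and at $z+m\e_S$,
\[
\cL_{2m}(f)\le4\cD(f)+\big(\E\|F_x(z+m\e_S)-F_x(z)\|^p\big)^{\frac1p}.
\]
Replace $F_x$ by $G_x$ at both endpoints. For almost every $z$,
\[
G_x(z+m\e_S)-G_x(z)=\int_0^m\sum_{j\in S}\e_j\partial_jG_x(z+u\e_S)\,du ,
\]
so \eqref{eq:transfer2} follows from Minkowski's inequality and translation invariance.
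\end{proof}

Let $\theta_1,\ldots,\theta_n$ be independent $\{0,1\}$-valued variables of mean $\rho$,
independent of $\e$. The binomial variable $\sum_j\theta_j$ has the integer mean $k$, so
it is at least $k$ with probability at least $1/2$~\cite{JS68}. By Jensen's inequality,
$\E\|\sum_{j\in T}\e_jv_j\|^p$ increases with the set $T$. Therefore, in any Banach space,
\begin{equation}\label{eq:selectors}
\E\Big\|\sum_{j\in S}\e_jv_j\Big\|^p\le2\,\E\Big\|\sum_{j=1}^n\theta_j\e_jv_j\Big\|^p .
\end{equation}
We need a Rosenthal inequality with two constants. Such inequalities are due to
Pinelis~\cite{Pin94}; we derive the required form from a theorem of Lata{\l}a.

\begin{lemma}\label{lem:rosenthal}
For $p\ge2$, $\lambda\in[1,p]$ and $a\in\R^n$,
\[
\Big(\E\Big|\sum_{j\in S}\e_ja_j\Big|^p\Big)^{\frac1p}\lesssim
\frac p\lambda\Big(\rho\sum_{j=1}^n|a_j|^p\Big)^{\frac1p}+e^{\frac\lambda2}\sqrt{p\rho}\,|a| .
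\]
\end{lemma}

\begin{proof}
By~\cite[Theorem~2]{Lat97}, if $\xi_j$ are independent and symmetric and $u>0$ satisfies
$\sum_j\log\E|1+\xi_j/u|^p\le p$, then $\|\sum_j\xi_j\|_p\lesssim u$. By Taylor's formula,
treating the cases $|y|\le\lambda/p$ and $|y|>\lambda/p$ separately, every $y\in\R$ satisfies
\[
|1+y|^p-1-py\le\frac{p^2}2y^2(1+|y|)^{p-2}
\le\frac{p^2}2\Big(e^\lambda y^2+\Big(\frac{2p}\lambda\Big)^p|y|^p\Big).
\]
So for $\xi_j=\theta_j\e_ja_j$ it suffices that $u^2\ge pe^\lambda\rho|a|^2$ and
$u^p\ge p(2p/\lambda)^p\rho\sum_j|a_j|^p$. Now use \eqref{eq:selectors}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Raising \eqref{eq:main} to the power $p$ and integrating shows that, at the cost of a
factor $2$, we may assume that $f$ is real-valued. If $\rho\ge e^{-2\lambda}$ then
\eqref{eq:main} follows from \eqref{eq:trivial}, so suppose that $\rho<e^{-2\lambda}$.

Apply Theorem~\ref{thm:smooth} to each $F_x$ from Lemma~\ref{lem:transfer}, obtaining
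$G_x$. In \eqref{eq:transfer2}, use Lemma~\ref{lem:rosenthal} with $a=\nabla G_x(z)$.
Together with \eqref{eq:transfer1}, this gives
\[
\cL_{2m}(f)\lesssim\cD(f)+m\frac p\lambda\rho^{\frac1p}\cE(f)
+me^{\frac\lambda2}\sqrt\rho\,\big(\cD(f)+p\,\cE(f)\big).
\]
Since $\rho<e^{-2\lambda}$ and $\lambda\le p$, we have
$e^{\lambda/2}\rho^{1/2-1/p}\le e^{-\lambda/2+2\lambda/p}\le e^{2-\lambda/2}\lesssim1/\lambda$.
Thus the second occurrence of $\cE(f)$ is absorbed by the first.
\end{proof}

\section{Proof of Theorem~\ref{thm:smooth}}

Let $s(u)=-\kappa'(u)/\kappa(u)=10u(1-u^2)^{-6}$ for $|u|<1$, and write $s_j=s(U_j)$.
The variables $s_j$ are independent and symmetric. Because $6\cdot\frac45<5$,
\begin{equation}\label{eq:score}
\E\big[s_1^2\exp(|s_1|^{4/5})\big]<\infty .
\end{equation}
Differentiating the density shows that, for every continuous $\Phi$ on $\T$, the
function $\E_U\Phi(z+U)$ is smooth and
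\begin{equation}\label{eq:parts}
\partial_j\,\E_U\Phi(z+U)=\E_U\big[\Phi(z+U)s_j\big].
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $L\ge0$ and let $w$ be a function of $U_1$ with $0\le w\le e^L$ and $\E w=1$. Then
\[
\big(\E[ws_1]\big)^2\lesssim(1+L)^{\frac32}\,\E[w\log w].
\]
\end{lemma}

\begin{proof}
For $y\ge0$ we have $(y-1)^2\log(e+y)/(1+y)\lesssim y\log y-y+1$, since the ratio of the
two sides is continuous away from $y=1$ and has finite limits at $1$ and at $\infty$.
Put $\Lambda=\log(e+w)\in[1,2+L]$. As $\E s_1=0$, the Cauchy--Schwarz inequality gives
\[
\big(\E[ws_1]\big)^2=\big(\E[(w-1)s_1]\big)^2\lesssim
\E[w\log w]\cdot\E\Big[\frac{(1+w)s_1^2}\Lambda\Big].
\]
Where $\Lambda\ge|s_1|^{4/5}$, the last integrand is at most $(1+w)(2+L)^{3/2}$.
Elsewhere it is at most $s_1^2\exp(|s_1|^{4/5})$. It remains to use \eqref{eq:score}.
\end{proof}

Put $r=p/2\ge1$. For a bounded real random variable $Y$ define
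\begin{equation}\label{eq:R}
\sR(Y)=\inf_{t\in\R}\big(t+2\|(Y-t)_+\|_r\big).
\end{equation}

\begin{lemma}\label{lem:R}
We have $\sR(c)=c$ for constants $c$, and $|\sR(Y)-\sR(Y')|\le2\|Y-Y'\|_r$. The infimum
in \eqref{eq:R} is attained, and every minimizer $t$ satisfies $\|Y-t\|_p\le6\|Y-c\|_p$
for all $c\in\R$.
\end{lemma}

\begin{proof}
The first two assertions are immediate. The function of $t$ in \eqref{eq:R} is
continuous and is at least $\max\{t,2\E Y-t\}=\E Y+|t-\E Y|$, so it has a minimizer.
Comparison with its value at $\E Y$ shows that a minimizer satisfies
$|t-\E Y|\le2\|Y-\E Y\|_r$. Hence $\|Y-t\|_p\le3\|Y-\E Y\|_p\le6\|Y-c\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We write $\|\cdot\|_{q,U}$ for the $L_q$ norm in the variable $U$ alone. Applying $\sR$ in
this variable, define
\[
G(z)=\sR\big(F(z+U)\big),\qquad \Omega(z)=\|F(z+U)-F(z)\|_{p,U}.
\]
Thus $\|\Omega\|_p=\sD(F)$. By Lemma~\ref{lem:R}, $G$ is Lipschitz, $|G-F|\le2\Omega$, and
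\begin{equation}\label{eq:quotient}
\|G(\cdot+he_j)-G\|_p\le2\|F(\cdot+he_j)-F\|_p\le2|h|\,\|\partial_jF\|_p\qquad(h\in\R).
\end{equation}
Letting $h\to0$ gives $\|\partial_jG\|_p\le2\|\partial_jF\|_p$. This proves the first two
estimates of the theorem.

Write $U^{(j)}=U-U_je_j$, set $\partial_jF=0$ where this derivative does not exist, and define
\[
d_j(z)=\int_{-1}^1\big\|\partial_jF(z+U^{(j)}+ue_j)\big\|_{p,U}\,du,\qquad d=\max_{j\in[n]}d_j .
\]
Minkowski's inequality gives $\|d_j\|_p\le2\|\partial_jF\|_p$, so $\|d\|_p\le2\sE(F)$. It
therefore suffices to prove that, at every point $z$ where $G$ is differentiable,
\begin{equation}\label{eq:pointwise}
\sqrt p\,|\nabla G(z)|\lesssim\Omega(z)+p\,d(z).
\end{equation}

Fix such a point, and let $t$ be a minimizer in the definition of $G(z)$. Put
\[
H=(F-t)_+,\qquad \Psi(y)=\|H(y+U)\|_{r,U},\qquad M=\Psi(z),\qquad Q=\|H(z+U)\|_{p,U}.
\]
By Lemma~\ref{lem:R}, $M\le Q\le6\Omega(z)$. We have $G\le t+2\Psi$ everywhere, with equality
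at $z$. So $\nabla G(z)=2\nabla\Psi(z)$, provided that $\Psi$ is differentiable at $z$.

If $M=0$ then $H$ vanishes on $z+[-1,1]^n$. Hence, as $h\to0$ in $\R^n$,
\[
0\le\Psi(z+h)\le\|F\|_{\mathrm{Lip}}\,|h|\,\mathbb P\big(h+U\notin[-1,1]^n\big)^{\frac1r}=o(|h|),
\]
and $\nabla G(z)=0$. Assume from now on that $M>0$, and set
\[
W=\frac{H(z+U)^r}{M^r},\qquad w_j=\E[W\,|\,U_j].
\]
These are nonnegative variables of mean $1$. By \eqref{eq:parts} with $\Phi=H^r$, the function
$\Psi$ is smooth near $z$, and
\begin{equation}\label{eq:gradient}
\partial_jG(z)=2\partial_j\Psi(z)=\frac{2M}r\,\E[w_js_j].
\end{equation}

We need two facts about the $w_j$. First, relative entropy with respect to a product
measure is at least the sum of the relative entropies of the marginals. With Jensen's
inequality, this gives
\begin{equation}\label{eq:tensor}
\sum_{j=1}^n\E[w_j\log w_j]\le\E[W\log W]\le\log\E W^2=p\log\frac QM .
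\end{equation}
Second, let $M_j(u)=\|H(z+U^{(j)}+ue_j)\|_{r,U}$, so that $w_j=(M_j(U_j)/M)^r$. Since
$\E w_j=1$, there is $v\in[-1,1]$ with $M_j(v)\le M$. The map $y\mapsto(y-t)_+$ is
$1$-Lipschitz, so integrating $\partial_jF$ along segments shows that
$|M_j(u)-M_j(v)|\le d_j(z)$ for all $u\in[-1,1]$. Consequently,
\begin{equation}\label{eq:sup}
w_j\le\Big(1+\frac{d(z)}M\Big)^r\le\exp\Big(\frac{rd(z)}M\Big).
\end{equation}
Combining Lemma~\ref{lem:entropy} with \eqref{eq:gradient}, \eqref{eq:tensor} and
\eqref{eq:sup}, we get
\[
|\nabla G(z)|^2\lesssim\frac{M^2}{r^2}\Big(1+\frac{rd(z)}M\Big)^{\frac32}p\log\frac QM
=\frac4p\big(M+rd(z)\big)^{\frac32}\sqrt M\log\frac QM\le\frac8p\big(Q+rd(z)\big)^2,
\]
where the last step uses $\log y\le2\sqrt y$. As $Q\le6\Omega(z)$, this proves
\eqref{eq:pointwise}.
\end{proof}

\section{Other Banach spaces}

\subsection{Proof of Theorem~\ref{thm:banach}}\label{sec:positive}
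We use Kahane's inequality (all the moments of a Rademacher sum are equivalent) and the
following classical facts.
\begin{enumerate}
\item[(a)] If $X$ is $K$-convex then $X^*$ has finite cotype, and for $1<q<\infty$ the
Rademacher projections on $L_q(\{-1,1\}^n;X^*)$ are bounded uniformly in $n$;
see~\cite{Mau03}.
\item[(b)] If $Y$ has finite cotype and $\xi_j$ are i.i.d.\ symmetric variables with all
moments finite, then $\E\|\sum_j\xi_jy_j\|^2\lesssim_{Y,\xi_1}\E\|\sum_j\e_jy_j\|^2$ for all
$y_j\in Y$; see~\cite{MP76} and~\cite[Section~9.2]{LT91}.
\item[(c)] If $X$ has no finite cotype then every finite dimensional normed space is
$2$-isomorphic to a subspace of $X$~\cite{MP76}.
\item[(d)] In a Banach lattice $X$ of finite cotype,
$\E\|\sum_j\e_jv_j\|\lesssim_X\|(\sum_j|v_j|^2)^{1/2}\|$, where $(\sum_j|v_j|^2)^{1/2}$ is
the least upper bound of $\{\sum_jy_jv_j:|y|\le1\}$. This is Maurey's theorem;
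see~\cite[Chapter~16]{DJT95}.
\end{enumerate}

\begin{proposition}\label{prop:smooth}
Let $p\in[2,\infty)$, and let $X$ be $K$-convex or a Banach lattice of finite cotype. For
every Lipschitz map $F$ from $\T$ to a finite dimensional subspace of $X$ there is a smooth
$G:\T\to X$ with
\[
\|F-G\|_p\le3\sD(F),\qquad\sE(G)\le3\sE(F),\qquad
\Big(\E\Big\|\sum_{j=1}^n\e_j\partial_jG(z)\Big\|^p\Big)^{\frac1p}\lesssim_{X,p}\sD(F).
\]
\end{proposition}

\begin{proof}
Put $\Omega(z)=(\E_U\|F(z+U)-F(z)\|^p)^{1/p}$. We will prove the last estimate for each
fixed $z$, with $\Omega(z)$ on the right.

Suppose that $X$ is $K$-convex, and let $G(z)=\E_UF(z+U)$. The first two estimates follow
from convexity. Let $p'=p/(p-1)\le2$, let $\Phi$ be in the unit ball of
$L_{p'}(\{-1,1\}^n;X^*)$, and put $y_j=\E[\e_j\Phi(\e)]$. By \eqref{eq:parts} and $\E s_j=0$,
\[
\E_\e\Big\langle\sum_j\e_j\partial_jG(z),\Phi(\e)\Big\rangle
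=\E_U\Big\langle F(z+U)-F(z),\sum_js_jy_j\Big\rangle
\le\Omega(z)\Big(\E\Big\|\sum_js_jy_j\Big\|^2\Big)^{\frac12}.
\]
By \eqref{eq:score}, (b) and Kahane's inequality, the last factor is
$\lesssim_X(\E\|\sum_j\e_jy_j\|^{p'})^{1/p'}$, which is $\lesssim_{X,p}1$ by (a). Taking the
supremum over $\Phi$ finishes this case.

Suppose next that $X$ is a lattice, and let
$\med(a,b,c)=(a\wedge b)\vee(b\wedge c)\vee(c\wedge a)$. The inequalities
\[
|\med(a,b,c)-\med(a',b',c')|\le|a-a'|+|b-b'|+|c-c'|,\qquad|\med(a,b,c)-b|\le|b-c|
\]
hold in $\R$, hence in every vector lattice. With independent copies $U',U''$ of $U$, put
\[
J=\med\big(F(z+U),F(z+U'),F(z+U'')\big),\qquad G(z)=\E_{U,U',U''}J .
\]
The first inequality gives $\|G(z)-F(z)\|\le3\Omega(z)$ and, as in \eqref{eq:quotient},
$\|\partial_jG\|_p\le3\|\partial_jF\|_p$. Differentiating the three densities and using the
symmetry of the median, we see that $G$ is smooth and
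\[
\partial_jG(z)=3\,\E[Js_j]=3\,\E\big[(J-F(z+U'))s_j\big].
\]
Now $|J-F(z+U')|\le|F(z+U')-F(z+U'')|$, and this bound is independent of $U$. So for
$y\in\R^n$ with $|y|\le1$ we have, in the order of $X$,
\[
\Big|\sum_jy_j\partial_jG(z)\Big|
\le3\,\E\Big|\sum_jy_js_j\Big|\cdot\E|F(z+U')-F(z+U'')|
\le3\|s_1\|_2\,\E|F(z+U')-F(z+U'')| .
\]
The right side does not depend on $y$ and has norm at most $6\|s_1\|_2\Omega(z)$. Apply (d)
and Kahane's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
An $X_p$ Banach space has finite cotype. Otherwise, by (c), inequality \eqref{eq:linear}
would apply to the coordinate basis of $\R^n$, normed by the sum of the $k$ largest absolute
values of the coordinates. This would give $k\lesssim_{X,p}k^{1/p}+k\sqrt{k/n}$, which is
false for $n=k^2\to\infty$.

We may thus apply Proposition~\ref{prop:smooth} to each $F_x$ from Lemma~\ref{lem:transfer},
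obtaining $G_x$. Bound the last term of \eqref{eq:transfer2} using \eqref{eq:linear} with
$v_j=\partial_jG_x(z)$. The three estimates of the proposition and \eqref{eq:transfer1} then
give the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
Recall that $X$ has cotype $2$ with constant $C$ if
$\sum_i\|v_i\|^2\le C^2\,\E\|\sum_i\e_iv_i\|^2$ for all finite sequences in $X$.

\begin{lemma}\label{lem:cotype}
A Banach space of cotype $2$ is an $X_p$ Banach space for every $p\in[2,\infty)$.
\end{lemma}

\begin{proof}
Let $Y=\sum_j\theta_j\e_jv_j$. The Hoffmann-J{\o}rgensen inequality~\cite[Theorem~6.20]{LT91}
bounds the $L_p$ norm of a sum of independent centered random vectors, up to a factor
depending on $p$, by its $L_1$ norm plus the $L_p$ norm of the largest summand. Thus
\[
(\E\|Y\|^p)^{\frac1p}\lesssim_p\E\|Y\|+\Big(\rho\sum_j\|v_j\|^p\Big)^{\frac1p}.
\]
Let $b=\lfloor1/\rho\rfloor\ge1/(2\rho)$. Independently for each $j$, assign to $j$ one of $b$
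colors, each with probability $\rho$, or else no color. Let $Y_l$ be the sum of $\e_jv_j$ over
the indices of color $l$. Each $Y_l$ is distributed as $Y$, and the joint law of the $Y_l$ is
invariant under changes of sign. By cotype $2$ and Jensen's inequality,
\[
b\,\E\|Y\|^2\le C^2\,\E\Big\|\sum_lY_l\Big\|^2\le C^2\,\E\Big\|\sum_j\e_jv_j\Big\|^2 .
\]
Together with \eqref{eq:selectors}, these estimates give \eqref{eq:linear}.
\end{proof}

The next lemma is the heart of the construction. It says that a bounded metric which is
Hilbertian on sets of $2t$ points can be realized, up to an additive error $2/\sqrt t$, in a
space whose cotype $2$ constant is universal.

\begin{lemma}\label{lem:local}
Let $\cM$ be a set and let $t\ge2$ be an integer. Suppose that $\sK:\cM\times\cM\to\R$ is
symmetric, equals $1$ on the diagonal, and is positive semidefinite on every subset of at
most $2t$ points. Then the finitely supported functions on $\cM$ carry a norm of cotype $2$
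with constant $4$ such that
\begin{equation}\label{eq:distance}
\|\delta_x-\delta_y\|=\max\Big\{\sqrt{2-2\sK(x,y)},\frac2{\sqrt t}\Big\}
\qquad\text{for all distinct }x,y\in\cM .
\end{equation}
\end{lemma}

\begin{proof}
For finitely supported $\sigma,\tau$ write $[\sigma,\tau]=\sum_{x,y}\sigma(x)\tau(y)\sK(x,y)$.
This form is positive semidefinite on the space $\R^T$ of functions supported on $T$ whenever
$|T|\le2t$. For $|T|\le t$ define
\[
|\sigma|_T=\sup\big\{[\sigma,\tau]:\tau\in\R^T,\ [\tau,\tau]\le1\big\}.
\]
The Cauchy--Schwarz inequality on $T\cup\{x\}$ gives $|[\delta_x,\tau]|\le[\tau,\tau]^{1/2}$
for $\tau\in\R^T$. So $[\sigma,\cdot]$ is a linear functional on the Euclidean space obtained
from $\R^T$ by factoring out the null vectors, and its norm is $|\sigma|_T\le\|\sigma\|_{\ell_1}$.
In particular, $|\cdot|_T$ is a Hilbertian seminorm. Put
\[
\nu(\sigma)=\sup_{|T|\le t}|\sigma|_T,\qquad
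\|\sigma\|=\max\big\{\nu(\sigma),t^{-\frac12}\|\sigma\|_{\ell_1}\big\}.
\]
Cauchy--Schwarz on $T\cup\{x,y\}$ shows that $|\delta_x-\delta_y|_T^2\le2-2\sK(x,y)$, with
equality for $T=\{x,y\}$. This proves \eqref{eq:distance}.

Fix finitely many $\sigma_i$ and let $R=(\E\|\sum_i\e_i\sigma_i\|^2)^{1/2}$. By the inequalities
of Minkowski and Khinchine,
\begin{equation}\label{eq:l1}
\Big(\sum_i\|\sigma_i\|_{\ell_1}^2\Big)^{\frac12}\le\sum_{x}\Big(\sum_i\sigma_i(x)^2\Big)^{\frac12}
\le\sqrt2\,\E\Big\|\sum_i\e_i\sigma_i\Big\|_{\ell_1}\le\sqrt{2t}\,R .
\end{equation}
Since $1+2\sqrt2<4$, it remains to show that $(\sum_i\nu(\sigma_i)^2)^{1/2}\le(1+\sqrt2)R$.
Equivalently, given $\tau_i$, each supported on at most $t$ points, with
$\sum_i[\tau_i,\tau_i]\le1$, we must show that
\begin{equation}\label{eq:goal}
\sum_i[\sigma_i,\tau_i]\le(1+\sqrt2)R .
\end{equation}

We find one small set that serves all the $\tau_i$ at once, by an energy decrement argument
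of the type familiar from weak regularity lemmas~\cite{FK99}. For $|T|\le t$ the form is
positive semidefinite on $T\cup\operatorname{supp}\tau_i$, so we may choose an orthogonal
projection $\beta_i^T$ of $\tau_i$ onto $\R^T$. It minimizes $[\tau_i-\beta,\tau_i-\beta]$ over
$\beta\in\R^T$, and $[\beta_i^T,\beta_i^T]\le[\tau_i,\tau_i]$. Write
\[
\gamma_i^T=\tau_i-\beta_i^T,\qquad I(T)=\sum_i[\gamma_i^T,\gamma_i^T]\in[0,1].
\]
If $|T|<t$ and $x\in\cM$, then using $\beta_i^T+[\delta_x,\gamma_i^T]\delta_x$ as a competitor gives
\[
I(T\cup\{x\})\le I(T)-\sum_i[\delta_x,\gamma_i^T]^2 .
\]
Start from $T=\varnothing$, and add a point $x$ as long as there is one for which the last sum
exceeds $1/t$. This cannot happen $t$ times, since $I$ would become negative. We thus reach a
set $T$ with $|T|<t$ and $\sum_i[\delta_x,\gamma_i^T]^2\le1/t$ for all $x\in\cM$. For this set,
\[
\sum_i[\sigma_i,\tau_i]=\sum_i[\sigma_i,\beta_i^T]+\sum_x\sum_i\sigma_i(x)[\delta_x,\gamma_i^T]
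\le\Big(\sum_i|\sigma_i|_T^2\Big)^{\frac12}+\frac1{\sqrt t}\sum_x\Big(\sum_i\sigma_i(x)^2\Big)^{\frac12}.
\]
As $|\cdot|_T$ is Hilbertian, $\sum_i|\sigma_i|_T^2=\E|\sum_i\e_i\sigma_i|_T^2\le R^2$. Now
\eqref{eq:l1} gives \eqref{eq:goal}.
\end{proof}

Deza and Maehara~\cite{DM90} proved that if $d$ is a metric on $\ell$ points and
$0<\alpha\le0.72/\ell$, then $d^\alpha$ embeds isometrically into a Euclidean space. The
Gaussian kernel $e^{-|u-v|^2}$ is positive semidefinite. Taking $\alpha=1/(4t)$, it follows
that for every metric space $(\cM,d)$ and every $m>0$, Lemma~\ref{lem:local} applies to
\[
\sK(x,y)=\exp\Big(-\big(d(x,y)/m\big)^{\frac1{2t}}\Big).
\]
By \eqref{eq:distance}, the resulting norm satisfies $\|\delta_x-\delta_y\|\le2$ for all $x,y$, and
\begin{equation}\label{eq:scales}
d(x,y)\le\frac m{t^{2t}}\implies\|\delta_x-\delta_y\|\le\frac2{\sqrt t},\qquad\qquad
d(x,y)\ge m\implies\|\delta_x-\delta_y\|\ge1 .
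\end{equation}
For $t=1$ we use the $\ell_1$ norm, which has the same properties.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For $m\in\N$ let $t(m)$ be the largest positive integer $t$ with $t^{2t}\le m$. Thus
$t(m)\asymp\log m/\log\log m$ for large $m$. For $b\in\N$, let $Z_{m,b}$ be the finite
dimensional space just constructed, with $t=t(m)$ and with $\cM=\Z_{2m}^b$ metrized by the
maximum of the cyclic distances between coordinates. Let $Z$ be the $\ell_2$-sum of countably
many copies of each $Z_{m,b}$. It has cotype $2$ with constant $4$, and
Lemma~\ref{lem:cotype} applies to it.

Given $n,k,m$, put $b=\lceil n/k\rceil$ and $t=t(m)$. Using $n^b$ copies of $Z_{m,b}$, define
$f:\Z_{2m}^n\to Z$ by
\[
f(x)=n^{-\frac b2}\big(\delta_{(x_{j_1},\ldots,x_{j_b})}\big)_{(j_1,\ldots,j_b)\in[n]^b}.
\]
A uniformly random tuple in $[n]^b$ meets a given $k$-element set with probability
$1-(1-\rho)^b\ge1-1/e$. It contains a given index with probability at most $b/n\le2/k$.
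Hence \eqref{eq:scales} shows that for all $x,\e,S,j$,
\[
\|f(x+m\e_S)-f(x)\|\gtrsim1,\qquad\|f(x+e_j)-f(x)\|\lesssim\frac1{\sqrt{kt}},\qquad
\|f(x+\e)-f(x)\|\lesssim\frac1{\sqrt t}.
\]
If \eqref{eq:Xp} holds with $A=B=\Gamma$, it follows that
\[
\sqrt{t(m)}\lesssim\Gamma m\Big(k^{\frac1p-\frac12}+\sqrt{k/n}\Big)\le2\Gamma m\sqrt{k/n},
\]
where the last step is the assumption $k\ge n^{p/(2p-2)}$. Since $t(m)\ge1$, this first gives
$m\ge(n/k)^{1/4}$ when $n/k$ is large in terms of $\Gamma$. Therefore
$t(m)\gtrsim\log(n/k)/\log\log(n/k)$, and the same inequality now gives the theorem.
\end{proof}

\begin{remark}\label{rem:cotype}
The construction has two further consequences. First, $Z$ fails the metric cotype $2$
inequality of~\cite{MN08} at the sharp scale $m\asymp\sqrt n$. Indeed, by \eqref{eq:scales}
the map $x\mapsto\delta_x$ from $\Z_{2m}^n$ to $Z_{m,n}$ satisfies
$\sum_j\|\delta_{x+me_j}-\delta_x\|^2\ge n$, while
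$m^2\|\delta_{x+y}-\delta_x\|^2\le4m^2/t(m)$ for all $y\in\{-1,0,1\}^n$.

Second, every metric space $(\cM,d)$ embeds coarsely into a Banach space of cotype $2$. For
$l\in\N$ let $\|\cdot\|_l$ be the norm above with $t_l=4^l$ and $m_l=l\,t_l^{2t_l}$. Fix
$o\in\cM$ and map $x$ to $(\delta_x-\delta_o)_{l\in\N}$ in the $\ell_2$-sum of the completions.
By \eqref{eq:scales}, the squared distance between the images of $x$ and $y$ lies between
$|\{l:m_l\le d(x,y)\}|$ and $4d(x,y)+2$.
\end{remark}

We have not determined the smallest scaling parameter that suffices for all $X_p$ Banach
spaces, and there is no reason to expect the logarithmic gap in Theorem~\ref{thm:counter} to
be optimal. The Schatten class $\mathsf S_1$ is a natural $X_p$ Banach space that
Theorem~\ref{thm:banach} does not cover.

\end{document}
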